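\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Coarse homomorphisms\\ between numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of signed powers of $b$ needed to write an integer defines a metric on $\Z$, for which $\Z$ is a coarse group. We determine all coarse homomorphisms between two such groups. If the bases are multiplicatively independent, every coarse homomorphism is bounded. Otherwise they are, up to bounded distance, the maps $x\mapsto\lfloor rx\rfloor$ with $r$ in $\Z[1/b]$. In particular, bases $a$ and $b$ give isomorphic coarse groups if and only if $a^p=b^q$ for some $p,q\ge1$. This completes a classification asked for by Leitner and Vigolo and left open by Sch\"afer and Vigolo. We obtain the corresponding description for all expanding algebraic bases and for Pisot recurrent sequences. We also solve the isomorphism problem when the generators are the integers composed of finitely many given primes.
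\end{abstract}
\end{frontmatter}

\section{Introduction}

When signed digits are allowed, an integer has many representations in a given base $b\ge2$. The cheapest of them defines its \emph{weight}
$$
|x|_b=\min\Bigl\{\ \sum_{n\ge0}|x_n|\ :\ x=\sum_{n\ge0}x_nb^n,\ \ x_n\in\Z\ \Bigr\}.
$$
Thus $|x-y|_b$ is the word metric on $\Z$ for the generating set $\{1,b,b^2,\ldots\}$.

In this work we study maps $\varphi:\Z\to\Z$ which translate from a base $a$ to a base $b$ and respect addition up to a bounded number of digits, that is,
$$
\sup_{x,y}|\varphi(x+y)-\varphi(x)-\varphi(y)|_b<\infty
\qquad\hbox{and}\qquad
\sup_{m\ge0}|\varphi(a^m)|_b<\infty .
$$
They are called \emph{coarse homomorphisms}. The wrong digits may stand at any positions, so the error can be arbitrarily large in absolute value. We will prove that such a map is nevertheless a multiplication followed by rounding, up to a bounded number of digits, and we will determine the possible multipliers.

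The comparison of two bases is often governed by their multiplicative dependence, which means that $a^p=b^q$ for some $p,q\ge1$. The model is Cobham's theorem on sets recognized by finite automata~\cite{Cobham}. For the weights, Nathanson~\cite{Nathanson} proved that the identity map $(\Z,|\cdot|_a)\to(\Z,|\cdot|_b)$ is a bi-Lipschitz equivalence exactly when $a$ and $b$ are dependent. He also recorded a question of Schwartz on arbitrary quasi-isometries between these spaces. That question ignores addition, and we do not treat it here.

Leitner and Vigolo~\cite{LV} developed the theory of \emph{coarse groups}, whose morphisms are the coarse homomorphisms. They asked whether different generating sets of $\Z$, such as the powers of $2$ and the powers of $3$, can give isomorphic coarse groups \cite[Section~9.3]{LV}. Sch\"afer and Vigolo~\cite{SV} introduced an invariant, the set of integers $k$ for which multiplication by $k$ is coarsely invertible. It separates bases having different prime divisors, but it cannot separate $6$ from $12$, and the complete classification was left open. They also asked whether the image of a coarse homomorphism can be neither bounded nor coarsely dense \cite[Problem~5.4]{SV}. We settle both questions for the metrics $|\cdot|_b$.

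\bigskip

We proceed as follows. In Section~\ref{weight} the base is an algebraic number with no conjugate of modulus $1$. By reducing all the digits of a representation simultaneously, we show that the weight is comparable to a sum of distances to the nearest integer, Proposition~\ref{Theta}. A coarse homomorphism thereby becomes a sequence of almost additive maps to the circle. In Section~\ref{stab} we correct all these maps to true characters, with a bounded total error, Theorem~\ref{stability}.

Section~\ref{expanding} contains the main result, Theorem~\ref{main}. For algebraic bases $\alpha$ and $\beta$ whose conjugates all lie outside the closed unit disc, it identifies the coarse homomorphisms with the additive maps which turn multiplication by a power of $\alpha$ into multiplication by a power of $\beta$. The answers for integer bases are collected in Corollary~\ref{integers}.

We then turn to Pisot recurrent sequences, Theorem~\ref{pisot}. The Fibonacci numbers show that multiplicative dependence is no longer sufficient for isomorphism there. Finally, a separate argument solves the isomorphism problem for the generating sets built from finitely many primes, Theorem~\ref{primes}.

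\section{Preliminaries}\label{prelim}

Let $\T=\R/\Z$. The \emph{lift} of $t\in\T$ is its representative in $[-\frac12,\frac12)$, and $\|t\|$ is the absolute value of the lift. We have
\begin{equation}\label{chord}
4\|t\|\le|e^{2\pi it}-1|\le2\pi\|t\| .
\end{equation}
A real sequence $P=(P_n)_{n\in\Z}$ is identified with the series $\sum P_nX^n$, and we put $|P|_1=\sum|P_n|$.

If $S$ generates an abelian group $G$, then $|x|_S$ is the least number of elements of $S\cup(-S)$, repetitions allowed, whose sum is $x$. For word metrics, the notions of \cite{LV} take the following form.

\begin{definition}\label{defcoarse}
A map $\varphi:(G,S)\to(H,T)$ is a \emph{coarse homomorphism} if
\begin{enumerate}
\item[(i)] $\sup_{x,y\in G}|\varphi(x+y)-\varphi(x)-\varphi(y)|_T<\infty$, and
\item[(ii)] $\sup_{s\in S}|\varphi(s)|_T<\infty$.
\end{enumerate}
Two maps $\varphi,\varphi'$ are \emph{close} if $\sup_x|\varphi(x)-\varphi'(x)|_T<\infty$. A map close to $0$ is \emph{bounded}. The coarse groups $(G,S)$ and $(H,T)$ are \emph{isomorphic} if there are coarse homomorphisms in both directions whose two compositions are close to the identity maps.
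\end{definition}

In the presence of (i), condition (ii) is equivalent to $\varphi$ being Lipschitz. Consequently, coarse homomorphisms can be composed, and composition respects closeness.

We shall use the theorem on unit equations of Evertse~\cite{Evertse} and of van der Poorten and Schlickewei~\cite{vdPS}, see also \cite[Theorem~1.1]{ESS}. A vanishing sum of non-zero terms is \emph{minimal} if no proper non-empty subsum vanishes. Every vanishing sum of non-zero terms splits into minimal ones, each with at least two terms.

\begin{thm}[\cite{Evertse,vdPS}]\label{unit}
Let $\Gamma$ be a finitely generated subgroup of $\C^*$, let $B\subset\C^*$ be finite, and let $K\ge2$. There is a finite set $E$ with the following property. If $c_1z_1+\cdots+c_kz_k=0$ is a minimal vanishing sum with $k\le K$, $c_i\in B$ and $z_i\in\Gamma$, then all the quotients $z_i/z_j$ belong to $E$.
\end{thm}

\section{The weight of a number}\label{weight}

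In this section $\beta$ is an algebraic number with $|\beta|>1$ and with no conjugate of modulus $1$. Let $f=f_0+f_1X+\cdots+f_dX^d$ be its primitive minimal polynomial over $\Z$, and let $R_\beta=\Z[\beta,\beta^{-1}]$. A \emph{representation} of $x\in R_\beta$ is a Laurent polynomial $P$ with integer coefficients such that $P(\beta)=x$. By Gauss's lemma, the representations of zero are the multiples of $f$ in $\Z[X,X^{-1}]$.

Frougny, Pelantov\'a and Svobodov\'a \cite[Proposition~5.1]{FPS} showed that $\beta$ is a root of an integer polynomial in which one coefficient exceeds in modulus the sum of the moduli of all the others. This multiple of $f$ has the form $cX^k(1-L)$, where $L$ is a Laurent polynomial with $|L|_1<1$. Summing the geometric series in $L$, we get a real sequence $w$ with
\begin{equation}\label{w}
fw=1,\qquad w_n=O(\rho^{|n|})\quad\hbox{for some }\rho<1 .
\end{equation}

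As in the parallel algorithms of \cite{Avizienis,FPS}, we reduce a representation by subtracting, at all positions at once, rounded multiples of a representation of zero.

\bigskip
\hrule
\smallskip
\noindent{\bf Reduction algorithm}
\smallskip
\hrule
\smallskip
\noindent{\sl Input}: a representation $P$ of $x\in R_\beta$.\\
{\sl Output}: a representation $P^*$ of $x$, called the \emph{reduced} one.

\smallskip
\noindent
1. \quad For every $n$, put $Q_n:=\lfloor (Pw)_n+\frac12\rfloor$.\\
2. \quad For every $n$, put $P^*_n:=P_n-\sum_{i=0}^d f_iQ_{n-i}$.
\smallskip
\hrule
\bigskip

To analyse it, consider the group
$$
\Omega_\beta=\Bigl\{\theta\in\T^\Z\ :\ \sum_{i=0}^df_i\theta_{n-i}=0\ \hbox{ for all }n,\quad \sum_{n\in\Z}\|\theta_n\|<\infty\Bigr\},
$$
and set
$$
\Theta(x)=\bigl(\Theta_n(x)\bigr)_{n\in\Z}=Pw \bmod 1 .
$$
This does not depend on the representation $P$ of $x$, since $fw=1$. The first assertion below is the standard description of homoclinic points in algebraic dynamics, see Lind and Schmidt~\cite{LS}.

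\begin{prop}\label{Theta}
The map $\Theta:R_\beta\to\Omega_\beta$ is a group isomorphism, and $\Theta_n(\beta x)=\Theta_{n-1}(x)$. The reduced representation $P^*$ depends only on $x$, its digits satisfy $|P^*_n|\le\frac12|f|_1$, and for every representation $P$ of $x$,
\begin{equation}\label{compare}
\frac{|P^*|_1}{|f|_1}\ \le\ \sum_{n\in\Z}\|\Theta_n(x)\|\ \le\ |w|_1\,|P|_1 .
\end{equation}
\end{prop}

\begin{proof}
The sequence $Pw$ is summable and $f\cdot Pw=P$ is integral. So $\Theta(x)$ belongs to $\Omega_\beta$, and the right inequality holds. Additivity and the formula for $\Theta(\beta x)$ are clear.

If $\Theta(x)=0$, then $Pw$ is integral and summable, hence a Laurent polynomial. Thus $P=f\cdot Pw$ vanishes at $\beta$, and $x=0$. If $\theta\in\Omega_\beta$ has lift $t$, then $ft$ is integral and summable, hence it represents some $x\in R_\beta$. As $ftw=t$, we have $\Theta(x)=\theta$.

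In the algorithm, $Q$ has finite support, and $t=Pw-Q$ is the lift of $\Theta(x)$. Therefore $P^*=P-fQ=ft$, which gives the remaining statements.
\end{proof}

\begin{definition}
An algebraic number is \emph{expanding} if all its conjugates, itself included, have modulus greater than $1$. For expanding $\beta$, we denote by $X_\beta$ the group $\Z[\beta]$ with the generating set $\{\beta^n:n\ge0\}$, and by $|\cdot|_\beta$ its word length. For $x\in R_\beta$ with reduced representation $P^*$, we put
$$
N_\beta(x)=\sum_{n\ge0}\|\Theta_n(x)\|,\qquad [x]_\beta=\sum_{n\ge0}P^*_n\beta^n\in\Z[\beta].
$$
\end{definition}

The function $N_\beta$ is even and subadditive. By \eqref{w},
\begin{equation}\label{tails}
\sum_{k\ge0}N_\beta(\beta^{-k}v)<\infty\qquad\hbox{for every }v\in R_\beta .
\end{equation}

\begin{coro}\label{norm}
Let $\beta$ be expanding.
\begin{enumerate}
\item[(a)] For $x\in\Z[\beta]$ we have $[x]_\beta=x$ and $N_\beta(x)/|w|_1\le|x|_\beta\le|f|_1N_\beta(x)$.
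\item[(b)] The quantity $N_\beta(x-[x]_\beta)$ is bounded on $R_\beta$.
\end{enumerate}
\end{coro}

\begin{proof}
The sequence $w$ is the Laurent expansion of $1/f$ on the unit circle. Since $f$ has no zero in the closed unit disc, $w_n=0$ for $n<0$. For $x\in\Z[\beta]$ it follows that $\Theta_n(x)=0$ and $P^*_n=0$ for $n<0$, so (a) is a consequence of \eqref{compare}. For any $x\in R_\beta$ we have
$N_\beta(x-[x]_\beta)\le\frac12|f|_1\sum_{k\ge1}N_\beta(\beta^{-k})$, which is finite by \eqref{tails}.
\end{proof}

\begin{example}
For an integer $b\ge2$, take $f=b-X$. Then $w_n=b^{-n-1}$ for $n\ge0$, and Corollary~\ref{norm} reads
$$
(b-1)\sum_{n\ge1}\Bigl\|\frac{x}{b^n}\Bigr\|\ \le\ |x|_b\ \le\ (b+1)\sum_{n\ge1}\Bigl\|\frac{x}{b^n}\Bigr\| .
$$
\end{example}

\section{Almost additive maps}\label{stab}

Let $G$ be a countable abelian group. Fix a F\o lner sequence in $G$ and a non-principal ultrafilter, and let $M$ be the limit of the averages over the F\o lner sets along the ultrafilter. Then $M$ is a translation invariant mean on the bounded functions on $G$. We write $M_y$ when the variable is $y$. By a \emph{character} we mean a homomorphism $G\to\T$. Invariance gives $M(e^{2\pi i\eta})=0$ for every non-zero character $\eta$.

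\begin{lemma}\label{few}
Let $\eta_0,\eta_1,\ldots$ be characters such that $\sum_n\|\eta_n(x)\|\le K$ for all $x\in G$. Then at most $2\pi K$ of them are non-zero.
\end{lemma}

\begin{proof}
If $\eta_n\ne0$, then \eqref{chord} gives $2\pi M\|\eta_n\|\ge|M(e^{2\pi i\eta_n}-1)|=1$. Sum this over any finite set of such indices.
\end{proof}

Correcting one almost additive map by averaging is a classical idea, see Kazhdan~\cite{Kazhdan} and Blum, Luby and Rubinfeld~\cite{BLR}. A related statement for maps from $\Z$ to a vector space with the Hamming metric is proved in \cite{DESTV}. We need an error which is linear in the defect at each point, so that it can be summed over infinitely many maps.

\begin{thm}\label{stability}
Let $u_n:G\to\T$, $n\ge0$, be maps such that
$$
\sum_{n\ge0}\|u_n(x+y)-u_n(x)-u_n(y)\|\le D\qquad\hbox{for all }x,y\in G .
$$
Then there are characters $\chi_n$ such that
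\begin{equation}\label{22}
\sum_{n\ge0}\|u_n(x)-\chi_n(x)\|\le22D\qquad\hbox{for all }x\in G .
\end{equation}
If, moreover, $f_0,\ldots,f_d$ are integers and $\sum_if_iu_{n-i}=0$ for all $n\ge d$, then $\sum_if_i\chi_{n-i}=0$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Put $v_n=e^{2\pi iu_n}$ and
$$
\varepsilon_n(x)=M_y\,|v_n(x+y)-v_n(x)v_n(y)| .
$$
Applying $M$ to finite partial sums, we get $\sum_n\varepsilon_n(x)\le2\pi D$ for every $x$, and then $\sum_nM\varepsilon_n\le2\pi D$. So at most $12\pi D$ indices satisfy $M\varepsilon_n>\frac16$. For them we take $\chi_n=0$. Their contribution to \eqref{22} is at most $6\pi D$.

Now fix $n$ with $M\varepsilon_n\le\frac16$, and drop it from the notation. The function
$$
A(x)=M_y\bigl(v(x+y)\overline{v(y)}\bigr)
$$
satisfies $A(0)=1$ and $|A(x)-v(x)|\le\varepsilon(x)$. It is positive definite, because
$\sum_{j,k}c_j\overline{c_k}A(x_j-x_k)=M_y\bigl|\sum_jc_jv(x_j+y)\bigr|^2$.
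By Bochner's theorem, $A(x)=\int e^{2\pi i\chi(x)}\,d\mu(\chi)$ for a probability measure $\mu$ on the group of characters. The F\o lner averages of $e^{2\pi i\eta}$ tend to $0$ for every character $\eta\ne0$. Dominated convergence therefore gives Wiener's formulas
$$
M\bigl(Ae^{-2\pi i\chi}\bigr)=\mu(\{\chi\}),\qquad M|A|^2=\sum_\chi\mu(\{\chi\})^2 .
$$
Since $|A|^2\ge1-2\varepsilon$, some character $\chi$ has $\mu(\{\chi\})\ge1-2M\varepsilon$. Hence the number $c=M(ve^{-2\pi i\chi})$ satisfies $|c|\ge1-3M\varepsilon\ge\frac12$. By invariance of $M$,
$$
c\,\bigl(e^{2\pi i\chi(x)}-v(x)\bigr)=M_y\Bigl(\bigl(v(x+y)-v(x)v(y)\bigr)e^{-2\pi i\chi(y)}\Bigr).
$$
Thus $|e^{2\pi i\chi(x)}-v(x)|\le2\varepsilon(x)$, and \eqref{chord} yields $\|u(x)-\chi(x)\|\le\frac12\varepsilon(x)$ for every $x$. All these indices together contribute at most $\pi D$ to \eqref{22}, and $7\pi<22$.

For the last statement, put $\eta_n=\sum_if_i\chi_{n-i}=\sum_if_i(\chi_{n-i}-u_{n-i})$ for $n\ge d$. Then $\sum_n\|\eta_n(x)\|\le22D\sum_i|f_i|$, and Lemma~\ref{few} applies.
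\end{proof}

\section{Expanding bases}\label{expanding}

Throughout this section $\alpha$ and $\beta$ are expanding. The symbols $f$, $w$ and $\Theta$ refer to $\beta$, and $g=\sum_jg_jX^j$ is the primitive minimal polynomial of $\alpha$.

\begin{definition}
An additive map $\lambda:R_\alpha\to R_\beta$ is \emph{compatible} if there exist $p,q\ge1$ such that
\begin{equation}\label{compat}
\lambda(\alpha^px)=\beta^q\lambda(x)\qquad\hbox{for all }x\in R_\alpha .
\end{equation}
We then define $\varphi_\lambda:X_\alpha\to X_\beta$ by $\varphi_\lambda(x)=[\lambda(x)]_\beta$.

A sequence $(y_m)_{m\ge0}$ in $R_\beta$ is \emph{sparse} if $\sum_jg_jy_{m+j}=0$ for all $m\ge0$, and if there is $K$ such that every $y_m$ is a sum of at most $K$ terms $\pm\beta^n$, $n\in\Z$.
\end{definition}

For a compatible $\lambda$, the sequence $\lambda(\alpha^m)$ is sparse. We first show that all sparse sequences have this periodic form.

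\begin{lemma}\label{sparse}
There exist $p,q\ge1$, depending only on $\alpha$ and $\beta$, such that every sparse sequence satisfies $y_{m+p}=\beta^qy_m$ for all $m\ge0$. If no positive power of $\alpha$ is conjugate to a positive power of $\beta$, then every sparse sequence is zero.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of conjugates $\alpha'$ of $\alpha$ such that ${\alpha'}^r=\beta^s$ for some $r\ge1$ and $s\in\Z$. Comparing moduli, we see that $s\ge1$. Comparing absolute logarithmic heights, we see that $s/r=h(\alpha)/h(\beta)$ is the same for all $\alpha'\in\mathcal C$. So there are $p_0,q_0\ge1$ with ${\alpha'}^{p_0}=\beta^{q_0}$ for all $\alpha'\in\mathcal C$. If $\mathcal C$ is empty, take $p_0=q_0=1$. Let $t$ be a common multiple of the orders of those quotients of two conjugates of $\alpha$ which are roots of unity.

A sparse sequence is a complex linear combination of the sequences $({\alpha'}^m)$, where $\alpha'$ runs over the conjugates of $\alpha$. Fix $0\le r<t$. After collecting equal terms and deleting zero terms, we have
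$$
y_{r+tk}=\sum_\gamma c_\gamma\gamma^k\qquad(k\ge0),
$$
where $c_\gamma\ne0$, each $\gamma$ is the $t$-th power of a conjugate of $\alpha$, and no quotient of two distinct $\gamma$ is a root of unity.

Fix one such $\gamma$. Writing $y_{r+tk}$ as a sum of at most $K$ terms $\pm\beta^n$, we obtain for each $k$ a vanishing sum of bounded length. The term $c_\gamma\gamma^k$ lies in a minimal vanishing subsum together with at least one other term. By Theorem~\ref{unit}, there is a finite set $E$, independent of $k$, such that
$$
(\gamma/\gamma')^k\in E\ \hbox{ for some }\gamma'\ne\gamma,\qquad\hbox{or}\qquad\gamma^k\beta^{-n}\in E\ \hbox{ for some }n\in\Z .
$$
The first case occurs for only finitely many $k$. So the second occurs for two values $k<k'$ with the same element of $E$, and $\gamma^{k'-k}$ is an integer power of $\beta$. Hence $\gamma={\alpha'}^t$ with $\alpha'\in\mathcal C$, and $\gamma^{p_0}=\beta^{q_0t}$.

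This holds for all $\gamma$ and all $r$, so $p=p_0t$ and $q=q_0t$ have the required property. If $\mathcal C$ is empty, there is no $\gamma$ at all, and the sequence is zero.
\end{proof}

From now on, $p$ and $q$ are those of Lemma~\ref{sparse}. Every compatible map satisfies \eqref{compat} with this pair. Indeed, the lemma gives \eqref{compat} on $\Z[\alpha]$, and every element of $R_\alpha$ has a non-zero integer multiple in $\Z[\alpha]$.

\begin{thm}\label{main}
Let $\alpha$ and $\beta$ be expanding algebraic numbers. For every compatible $\lambda$, the map $\varphi_\lambda$ is a coarse homomorphism. Every coarse homomorphism $X_\alpha\to X_\beta$ is close to $\varphi_\lambda$ for exactly one compatible $\lambda$. This correspondence respects composition.
\end{thm}

\begin{proof}
By Corollary~\ref{norm}, a map $\varphi:X_\alpha\to X_\beta$ is close to $\varphi_\lambda$ if and only if $N_\beta(\varphi(x)-\lambda(x))$ is bounded on $\Z[\alpha]$. We prove the four assertions in turn.

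\begin{itemize}
\item \emph{The map $\varphi_\lambda$ is a coarse homomorphism.}

Condition (i) follows from Corollary~\ref{norm} and the additivity of $\lambda$. The sequence $\lambda(\alpha^m)$ is sparse, so $N_\beta(\lambda(\alpha^m))$ is bounded by \eqref{compare}. This gives (ii).

\item \emph{Existence of $\lambda$.}

Let $\varphi$ be a coarse homomorphism. By Corollary~\ref{norm}, Theorem~\ref{stability} applies to the maps $u_n=\Theta_n\circ\varphi$. It gives characters $\chi_n$ of $\Z[\alpha]$ such that
\begin{equation}\label{approx}
\sup_x\sum_{n\ge0}\|\Theta_n(\varphi(x))-\chi_n(x)\|<\infty,
\end{equation}
and such that $\sum_if_i\chi_{n-i}=0$ for all large $n$. Put $\theta(m,n)=\chi_n(\alpha^m)$. By (ii) and \eqref{approx}, there is $K$ with
\begin{equation}\label{rows}
\sum_{n\ge0}\|\theta(m,n)\|\le K\qquad\hbox{for all }m\ge0 .
\end{equation}

We claim that
\begin{equation}\label{claim}
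\lim_{n\to\infty}\ \sup_{m\ge0}\ \|\theta(m+p,n+q)-\theta(m,n)\|=0 .
\end{equation}
Otherwise there are $\delta>0$ and pairs $(m_k,n_k)$ with $n_k\to\infty$ at which this distance is at least $\delta$. Passing to a subsequence, we may assume that $\theta(m_k+m,n_k+n)$ converges to some $\theta^*(m,n)$ for all $m\ge0$ and $n\in\Z$. Each row $\theta^*(m,\cdot)$ satisfies the recurrence given by $f$, and $\sum_n\|\theta^*(m,n)\|\le K$. By Proposition~\ref{Theta}, this row equals $\Theta(y_m)$, where $y_m$ is a sum of at most $|f|_1K$ terms $\pm\beta^n$. As the $\chi_n$ are characters, we also have $\sum_jg_j\theta^*(m+j,n)=0$. Since $\Theta$ is injective, $(y_m)$ is sparse. Lemma~\ref{sparse} gives $y_p=\beta^qy_0$, so $\theta^*(p,q)=\theta^*(0,0)$. This contradiction proves \eqref{claim}.

Consider now the characters $\psi_n(x)=\chi_{n+q}(\alpha^px)-\chi_n(x)$. By \eqref{claim}, there is $n_1$ such that $\|\psi_n(\alpha^m)\|<1/|g|_1$ for all $n\ge n_1$ and $m\ge0$. Fix $n\ge n_1$, and let $t_m$ be the lift of $\psi_n(\alpha^m)$. The number $\sum_jg_jt_{m+j}$ is an integer of modulus less than $1$, hence zero. All roots of $g$ have modulus greater than $1$, so the only bounded solution of this recurrence is zero. Therefore $\psi_n=0$, that is,
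\begin{equation}\label{exact}
\chi_{n+q}(\alpha^px)=\chi_n(x)\qquad\hbox{for all }n\ge n_1,\ x\in\Z[\alpha].
\end{equation}

For $x\in R_\alpha$ and $n\in\Z$, the value $\chi_{n+kq}(\alpha^{kp}x)$ is defined for large $k$, and by \eqref{exact} it is eventually constant. Call this constant $\chi^*_n(x)$. The sequence $\chi^*(x)=(\chi^*_n(x))_{n\in\Z}$ depends additively on $x$ and satisfies the recurrence given by $f$ at every $n$. By \eqref{rows}, $\sum_n\|\chi^*_n(\alpha^m)\|\le K$ for every $m\in\Z$. So $\chi^*$ maps $R_\alpha$ to $\Omega_\beta$, and we may put $\lambda=\Theta^{-1}\circ\chi^*$.

Since $\chi^*_n(\alpha^px)=\chi^*_{n-q}(x)$, the map $\lambda$ is compatible. On $\Z[\alpha]$ we have $\Theta_n\circ\lambda=\chi_n$ for $n\ge n_1$. The indices $0\le n<n_1$ contribute at most $n_1/2$ to $N_\beta$. Hence \eqref{approx} shows that $N_\beta(\varphi(x)-\lambda(x))$ is bounded.

\item \emph{Uniqueness of $\lambda$.}

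Suppose that $\varphi_\lambda$ and $\varphi_{\lambda'}$ are close. The difference $\nu=\lambda-\lambda'$ satisfies \eqref{compat}, and $N_\beta\circ\nu$ is bounded on $\Z[\alpha]$. By Lemma~\ref{few}, $\Theta_n\circ\nu$ vanishes on $\Z[\alpha]$ for all large $n$. For any $x\in R_\alpha$ and $n\in\Z$, taking $k$ large, we get
$\Theta_n(\nu(x))=\Theta_{n+kq}(\nu(\alpha^{kp}x))=0$. Thus $\nu=0$.

\item \emph{Composition.}

Let $\gamma$ be expanding and $\mu:R_\beta\to R_\gamma$ compatible. Then $\mu\lambda$ is compatible. For $z\in R_\beta$, the bound on the reduced digits gives
$$
N_\gamma\bigl(\mu(z-[z]_\beta)\bigr)\le\tfrac12|f|_1\sum_{k\ge1}N_\gamma\bigl(\mu(\beta^{-k})\bigr).
$$
The series converges, by the compatibility of $\mu$ and by \eqref{tails} for $\gamma$. Taking $z=\lambda(x)$, we see that $\varphi_\mu\circ\varphi_\lambda$ is close to $\varphi_{\mu\lambda}$.\qedhere
\end{itemize}
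\end{proof}

\begin{coro}\label{classification}
Let $\alpha$ and $\beta$ be expanding.
\begin{enumerate}
\item[(a)] There is an unbounded coarse homomorphism $X_\alpha\to X_\beta$ if and only if a positive power of $\alpha$ is conjugate to a positive power of $\beta$.
\item[(b)] The coarse groups $X_\alpha$ and $X_\beta$ are isomorphic if and only if there is a compatible bijection $R_\alpha\to R_\beta$.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem~\ref{main}, $\varphi_\lambda$ is unbounded exactly when $\lambda\ne0$. In that case $\lambda(\alpha^m)$ is a non-zero sparse sequence, and Lemma~\ref{sparse} gives the necessity in (a).

Conversely, let $\sigma:\Q(\alpha^r)\to\Q(\beta^s)$ be a field isomorphism with $\sigma(\alpha^r)=\beta^s$, and let ${\rm Tr}$ be the trace from $\Q(\alpha)$ to $\Q(\alpha^r)$. Choose an integer $k\ge1$ such that $k\,\sigma({\rm Tr}\,\alpha^j)\in R_\beta$ for $0\le j<r$. Then $k\,\sigma\circ{\rm Tr}$ is a non-zero compatible map.

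Part (b) follows from Theorem~\ref{main}, since the inverse of a compatible bijection is compatible and $\varphi_{\rm id}$ is the identity.
\end{proof}

\begin{coro}\label{integers}
Let $a,b\ge2$ be integers.
\begin{enumerate}
\item[(a)] If $a$ and $b$ are multiplicatively independent, every coarse homomorphism $(\Z,|\cdot|_a)\to(\Z,|\cdot|_b)$ is bounded.
\item[(b)] If they are dependent, the coarse homomorphisms are, up to closeness, exactly the maps $x\mapsto\lfloor rx\rfloor$ with $r\in\Z[1/b]$, and $r$ is unique.
\end{enumerate}
In particular, the two coarse groups are isomorphic if and only if $a$ and $b$ are dependent. The image of a coarse homomorphism is either bounded or within bounded distance of every integer.
\end{coro}

\begin{proof}
Part (a) is a case of Corollary~\ref{classification}. If $a$ and $b$ are dependent, then $R_a=R_b=\Z[1/b]$. The additive maps of this ring to itself are the multiplications by its elements, and all of them are compatible. The reduced digits being bounded, $[z]_b-\lfloor z\rfloor$ is an integer of bounded absolute value. This proves (b). Finally, for $r\ne0$ the image of $x\mapsto\lfloor rx\rfloor$ meets every interval of length $|r|+2$.
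\end{proof}

\begin{example}
Bases $6$ and $12$ have the same ring of coarse endomorphisms, namely $\Z[1/6]$. Multiplication by $k\ge1$ is therefore coarsely invertible for the same integers $k=2^i3^j$ in both cases. Nevertheless, every coarse homomorphism between $X_6$ and $X_{12}$ is bounded.
\end{example}

\begin{example}
Take $\alpha=-1+i$ and $\beta=\sqrt2$, so that $\alpha^8=\beta^8=16$. The map $u+iv\mapsto u+\sqrt2\,v$, where $u,v\in\Z[1/2]$, is a compatible bijection. Hence $X_{-1+i}$ and $X_{\sqrt2}$ are isomorphic. Their ring of coarse endomorphisms is the ring of $2\times2$ matrices over $\Z[1/2]$. Both admit unbounded coarse homomorphisms to $X_2$, but they are not isomorphic to it, because $R_2$ has rank $1$.
\end{example}

\section{Pisot sequences and the Fibonacci numbers}\label{pisotsec}

A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. A \emph{Pisot sequence} for $\beta$ will mean here an integer sequence $V=(V_n)_{n\ge0}$ with $V_0=1$ which satisfies the recurrence given by the monic minimal polynomial $f$ of $\beta$. Then
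\begin{equation}\label{cV}
V_n=c_V\beta^n+O(\rho^n)\qquad\hbox{with }c_V\ne0,\ \rho<1 .
\end{equation}
We write $(\Z,V)$ for the integers with the generating set $\{V_n:n\ge0\}$.

Put $\kappa=-1/(\beta f'(\beta))$. For a real number $z$, put
$$
N(z)=\sum_{n\ge0}\|\kappa z\beta^{-n}\| .
$$
This function is even and subadditive, and $N(z)=O(|z|)$. Part (a) of the next lemma is a form of a classical theorem of Pisot~\cite{Pisot}.

\begin{lemma}\label{pisotnorm}
\begin{enumerate}
\item[(a)] A real number $z$ satisfies $\sum_{n\in\Z}\|\kappa z\beta^{-n}\|<\infty$ if and only if $z\in R_\beta$.
\item[(b)] There is $C$ such that $N(x/c_V)\le C|x|_V$ and $|x|_V\le C\,N(x/c_V)+C$ for all $x\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=\beta_1,\ldots,\beta_d$ be the roots of $f$. The partial fraction expansion of $1/f$ gives
$$
w_n=\kappa\beta^{-n}\quad(n\ge0),\qquad w_n=\sum_{j\ge2}\frac{\beta_j^{-n-1}}{f'(\beta_j)}\quad(n<0).
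$$
For $k\ge0$, the sum $\sum_{j\ge1}\beta_j^k/f'(\beta_j)$ is a coefficient of the expansion of $1/f$ at infinity, hence an integer. So $w_n\equiv\kappa\beta^{-n}$ modulo $1$ for all $n$, and $\Theta_n(z)=\kappa z\beta^{-n}\bmod1$ for $z\in R_\beta$. This gives the sufficiency in (a). Conversely, if the series converges, then the sequence $(\kappa z\beta^{-n}\bmod1)$ belongs to $\Omega_\beta$, so it equals $\Theta(z')$ for some $z'\in R_\beta$. Then $\kappa(z-z')\beta^{-n}$ is an integer for all $n$, whence $z=z'$.

By \eqref{cV}, $N(V_k/c_V)\le N(\beta^k)+O(1)\le|w|_1+O(1)$. This gives the first inequality of (b).

For the second, put $z=x/c_V$. Let $t_n$ be the lift of $\kappa z\beta^{-n}\bmod 1$ for $n\ge0$, and let $t_n=0$ for $n<0$. For large $n$ we have $t_n=\kappa z\beta^{-n}$, so $P=ft$ is a real polynomial. Its coefficients are bounded by $\frac12|f|_1$, they are integers for $n\ge d$, and $|P|_1\le|f|_1N(z)$. From $t=Pw$ we get $t_n=\kappa P(\beta)\beta^{-n}$ for large $n$, so $z=P(\beta)$. By \eqref{cV}, the integer $x-\sum_{n\ge d}P_nV_n$ is bounded in absolute value independently of $x$. Since $V_0=1$, the inequality follows.
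\end{proof}

\begin{thm}\label{pisot}
Let $U$ and $V$ be Pisot sequences for $\alpha$ and $\beta$. Up to closeness, the coarse homomorphisms $(\Z,U)\to(\Z,V)$ are exactly the maps
$$
x\mapsto\Bigl\lfloor\frac{c_V}{c_U}\,rx\Bigr\rfloor,
$$
where $r=0$ if $\alpha$ and $\beta$ are multiplicatively independent, and where $r$ is any real number with $rR_\alpha\subset R_\beta$ if they are dependent. The number $r$ is unique.

The two coarse groups are isomorphic if and only if $\alpha$ and $\beta$ are dependent and $R_\alpha=R_\beta$.
\end{thm}

\begin{proof}
Let $\varphi$ be a coarse homomorphism. By Lemma~\ref{pisotnorm}(b), Theorem~\ref{stability} applies to $u_n(x)=\kappa\beta^{-n}\varphi(x)/c_V\bmod1$. Let $t_n$ be the lift of $\chi_n(1)$. By \eqref{22} at $x=1$, the sequence $(t_n)$ is summable. For large $n$, the number $\sum_if_it_{n-i}$ is an integer tending to $0$, hence it is zero. So $(t_n)$ is eventually a linear combination of the sequences $(\beta_j^{-n})$. Being bounded, it is eventually a multiple of $(\beta^{-n})$, say $t_n=\kappa\beta^{-n}\xi/c_V$ with $\xi\in\R$. Now \eqref{22} shows that $N\bigl((\varphi(x)-\xi x)/c_V\bigr)$ is bounded. Thus $\varphi$ is close to $x\mapsto\lfloor\xi x\rfloor$.

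The number $\xi$ is unique by Lemma~\ref{few}, because for $\xi\ne\xi'$ infinitely many of the characters $x\mapsto\kappa\beta^{-n}(\xi-\xi')x/c_V\bmod 1$ are non-zero.

Every map $x\mapsto\lfloor\xi x\rfloor$ satisfies (i). Put $r=\xi c_U/c_V$. By Lemma~\ref{pisotnorm}(b) and by \eqref{cV} for $U$, condition (ii) is equivalent to
\begin{equation}\label{lip}
\sup_{m\ge0}N(r\alpha^m)<\infty .
\end{equation}
There are two cases.
\begin{itemize}
\item The bases are independent. Suppose that \eqref{lip} holds. As in \cite{Nathanson}, we use the density of the leading digits: for every $s>0$ there are pairs $(m,k)$ with $m,k\to\infty$ and $\alpha^m\beta^{-k}\to s$. Passing to the limit in \eqref{lip}, we get $\sum_{n\in\Z}\|\kappa rs\beta^{-n}\|<\infty$. By Lemma~\ref{pisotnorm}(a), $rs\in R_\beta$ for all $s>0$. Since $R_\beta$ is countable, $r=0$.
\item We have $\alpha^p=\beta^q$ for some $p,q\ge1$. Then the supremum in \eqref{lip} equals $\max_{0\le m<p}\sum_{n\in\Z}\|\kappa r\alpha^m\beta^{-n}\|$. It is finite exactly when $r\alpha^m\in R_\beta$ for $0\le m<p$, that is, when $rR_\alpha\subset R_\beta$.
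\end{itemize}

Composition multiplies the numbers $\xi$. So an isomorphism exists if and only if the bases are dependent and $rR_\alpha=R_\beta$ for some $r$. A subring $R$ of $\R$ is recovered from $rR$, $r\ne0$, as $\{s\in\R:s\cdot rR\subset rR\}$. Hence the last condition means $R_\alpha=R_\beta$.
\end{proof}

\begin{example}
Let $F=(1,2,3,5,8,\ldots)$ be the Fibonacci sequence and $\tau=\frac{1+\sqrt5}2$. The ring of coarse endomorphisms of $(\Z,F)$ is $\Z[\tau]$, and the coarse automorphisms are the maps $x\mapsto\lfloor\pm\tau^kx\rfloor$, $k\in\Z$.

The subsequence $(F_{2n})=(1,3,8,\ldots)$ gives an isomorphic coarse group, since $R_{\tau^2}=\Z[\tau]$. The subsequence $(F_{3n})=(1,5,21,\ldots)$ does not, since $R_{\tau^3}=\Z[\sqrt5]\ne\Z[\tau]$, although $\tau$ and $\tau^3$ are dependent.
\end{example}

\section{Several primes}

For a set $\mathcal P$ of primes, let $\mathcal P^*$ be the set of positive integers whose prime factors all belong to $\mathcal P$. The coarse groups $(\Z,\mathcal P^*)$ appear in the list of open problems in \cite[Section~5]{SV}. We do not describe all their homomorphisms, but we can decide when they are isomorphic, provided that the sets of primes are finite.

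\begin{thm}\label{primes}
Let $\mathcal P$ and $\mathcal Q$ be finite non-empty sets of primes. The coarse groups $(\Z,\mathcal P^*)$ and $(\Z,\mathcal Q^*)$ are isomorphic if and only if $\mathcal P=\mathcal Q$.
\end{thm}

\begin{proof}
Let $\varphi:(\Z,\mathcal P^*)\to(\Z,\mathcal Q^*)$ be an isomorphism with coarse inverse $\psi$, and let $L$ be a Lipschitz constant for both. By symmetry, it is enough to show that $\mathcal P\subset\mathcal Q$.

Fix $k\in\mathcal P^*$. The map $y\mapsto ky$ is close to $y\mapsto\varphi(k\psi(y))$, and $|kx|_{\mathcal P^*}\le|x|_{\mathcal P^*}$. So there is a constant $C_k$ such that
\begin{equation}\label{upper}
|ky|_{\mathcal Q^*}\le L^2|y|_{\mathcal Q^*}+C_k\qquad\hbox{for all }y\in\Z .
\end{equation}
Let $\Gamma$ be the multiplicative group generated by $\mathcal Q$, and let $\nu(k)$ be the least number of terms in an expression of $k$ as a sum of elements of $\pm\Gamma$. We claim that $\nu(k)\le L^2$.

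Given $r\ge1$, let $E$ be the set of Theorem~\ref{unit} for $\Gamma$, $B=\{1,-1,k\}$ and $K=r+r\nu(k)$. Choose $s_1,\ldots,s_r\in\mathcal Q^*$ such that $s_i/s_j\notin E$ for $i\ne j$, and put $y=s_1+\cdots+s_r$. Suppose that $ky$ is a sum of fewer than $r\nu(k)$ elements of $\pm\mathcal Q^*$. Split the resulting vanishing sum into minimal ones. The terms $ks_i$ lie in different parts, and each of these parts contains at least $\nu(k)$ further terms. This is impossible. Hence $|ky|_{\mathcal Q^*}\ge r\nu(k)$, and \eqref{upper} gives $r\nu(k)\le L^2r+C_k$. Letting $r\to\infty$ proves the claim.

Now let $\ell\in\mathcal P$. Every power $\ell^m$ is a sum of at most $L^2$ elements of $\pm\Gamma$, and a shortest such expression gives a minimal vanishing sum. By Theorem~\ref{unit}, applied to the group generated by $\Gamma$ and $\ell$, all the powers $\ell^m$ lie in finitely many cosets of $\Gamma$. So a positive power of $\ell$ belongs to $\Gamma$, and $\ell\in\mathcal Q$.
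\end{proof}

\begin{remark}
With $\mathcal P^*$ and $\mathcal Q^*$ replaced by the powers of $a$ and the powers of $b$, the same argument gives a second proof of the isomorphism criterion in Corollary~\ref{integers}. It does not apply to homomorphisms which are not invertible.
\end{remark}

\end{document}
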